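\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\mat{\boxminus}
\newcommand\rank{\operatorname{rank}}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem*{THMMAIN}{Theorem \ref{thm:main}}

\begin{document}
\title[Unavoidable vertex-minors: a short proof]{A short proof for unavoidable\\ vertex-minors in large prime graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  A \emph{split} of a graph divides its vertices into two sets, each of
  size at least $2$, between which the adjacency matrix has rank at
  most $1$. Graphs without splits are called \emph{prime}.
  Kwon and Oum showed that every large prime graph has, as a
  vertex-minor, a long cycle or two large cliques joined by a perfect
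  matching.

  We give a short, self-contained proof of their theorem. Its first
  step is that every large prime graph has a large prime vertex-minor
  in which some vertex is adjacent to all the others.
\end{abstract}
\keywords{vertex-minor, split decomposition, prime, dominating vertex, chain}
\maketitle

\section{Introduction}\label{sec:intro}
Graphs are finite and simple, and $C_n$ is the cycle on $n\ge 3$ vertices.
This paper concerns one of several theorems saying that a large,
well-connected object must contain a large member of a short list.
Here are some others.
\begin{itemize}
\item (Ramsey~\cite{Ramsey})

  A large graph has a large clique or a large stable set.
\item (Oporowski, Oxley, and Thomas~\cite{OOT})

  A large $3$-connected graph has a large wheel or a large $K_{3,n}$
  as a minor.
\item (Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV})

  A large $3$-connected binary matroid has a large minor that is a
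  wheel, a binary spike, $M(K_{3,n})$, or $M^*(K_{3,n})$.
\item (Chudnovsky, Kim, Oum, and Seymour~\cite{CKOS}; see also
  Malliaris and Terry~\cite{MT})

  If a large graph has no homogeneous set, then it or its complement
  has a large induced subgraph from one of seven explicit families.
\end{itemize}

The connectivity notion here comes from Cunningham's split
decomposition~\cite{Cunningham}. A partition $(X,Y)$ of the vertex set
of a graph is a \emph{split} if $\abs X,\abs Y\ge2$ and the edges
between $X$ and $Y$ are exactly the pairs in $X_0\times Y_0$ for some
$X_0\subseteq X$ and $Y_0\subseteq Y$. A graph without a split is
\emph{prime}. The containment relation is that of a
\emph{vertex-minor}, recalled in Section~\ref{subsec:vm}.
Let $K_n\mat K_n$ consist of two disjoint $n$-vertex cliques and a
perfect matching between them. We give a new proof of the following
theorem of Kwon and Oum~\cite{KO}.

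\begin{THMMAIN}[Kwon and Oum]
  For each $n\ge3$ there is an integer $N$ such that $C_n$ or
  $K_n\mat K_n$ is isomorphic to a vertex-minor of any given prime
  graph with $N$ or more vertices.
\end{THMMAIN}

The only earlier proof that we know is the original one. It develops
blocking sequences, uses them to patch a long induced path into a
generalized ladder, and finds a cycle in the ladder by reducing its
maximum degree in stages. To get the long path, it grows a
configuration called a broom by nested applications of Ramsey's
theorem. Our proof needs no blocking sequences, patched paths, ladders,
or brooms, and it applies Ramsey's theorem once. Apart from that
theorem and the submodularity of matrix rank, everything it uses is
proved below.

Call a vertex \emph{dominating} if it is adjacent to all other
vertices. The proof has three parts.
\begin{enumerate}
\item A large prime graph has a large prime vertex-minor $G$ with a
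  dominating vertex $c$ (Section~\ref{sec:dom}).
\item If $G\setminus c$ has a long \emph{chain}, in the sense
  of~\cite{CKOS}, then $G$ has a long cycle as a vertex-minor
  (Section~\ref{sec:cycle}).
\item If all chains are short, then for some vertex $z$ there are many
  different neighborhoods across the cut between the neighbors and the
  non-neighbors of $z$. Ramsey's theorem then gives a matching, which
  yields $K_n\mat K_n$, or a half graph, which yields $C_n$
  (Section~\ref{sec:main}).
\end{enumerate}
Part (1) is what makes the rest easy. In the presence of a dominating
vertex $c$, the splits of $G$ correspond to the homogeneous sets of
$G\setminus c$; for the relation between the two notions,
see~\cite{GP}. Homogeneous sets are much simpler to handle.

Several ideas are borrowed. Part (1) is modeled on the passage
in~\cite{DOOV} from a large circuit of a $3$-connected matroid to a
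$3$-connected minor with a large spanning circuit, and its uncrossing
step is the one behind Bixby's lemma~\cite{Bixby}. Chains and
Lemma~\ref{lem:chain} are due to Chudnovsky, Kim, Oum, and
Seymour~\cite{CKOS}. So is the idea of attaching a short chain to a
half graph, and the extraction of a matching or a half graph follows
\cite{DOOV} and~\cite{CKOS}. We do not use the main theorem of either
paper. Lemmas~\ref{lem:threshold} and~\ref{lem:fan} are variants of
two short observations in~\cite{KO}, which we prove again.

\section{Preliminaries}\label{sec:prelim}
We write $N_G(v)$ for the set of neighbors of $v$ and $G[X]$ for the
subgraph induced on $X$. A vertex is \emph{complete} to a set if it is
adjacent to all of its members, and \emph{anticomplete} if it is
adjacent to none. A vertex $w\notin\{u,v\}$ \emph{distinguishes} $u$
and $v$ if it is adjacent to exactly one of them.

\subsection{Vertex-minors}\label{subsec:vm}
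The graph $G*v$ arises from $G$ by complementing the subgraph induced
on $N_G(v)$; this is \emph{local complementation} at $v$. Graphs
obtained from $G$ by a sequence of such steps are \emph{locally
equivalent} to $G$, and their induced subgraphs are the
\emph{vertex-minors} of $G$. We say that $G$ \emph{contains} $H$ if it
has a vertex-minor isomorphic to $H$. Since $(G*v)[X]=G[X]*v$ for
$v\in X$, containment is transitive.

If $v$ has exactly two neighbors and they are non-adjacent, then
$G*v\setminus v$ replaces $v$ by an edge between them. We call this
\emph{suppressing} $v$. It shows that $C_m$ contains $C_n$ for
$m\ge n$. If $c$ is dominating in $G$, then it is dominating in $G*c$,
and $G*c\setminus c$ is the complement of $G\setminus c$.

\begin{LEM}\label{lem:threshold}
  Let $T_1$ be a single vertex, and let $T_{m+1}$ be obtained from the
  complement of $T_m$ by adding a dominating vertex. Then $T_m$ is
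  locally equivalent to a path on $m$ vertices.
\end{LEM}
\begin{proof}
  Take a path $v_1v_2\cdots v_m$ and locally complement at
  $v_1,v_2,\ldots,v_m$ in this order. By induction on $i$, after step
  $i<m$ the graph consists of a copy of $T_i$ on $\{v_1,\ldots,v_i\}$,
  all edges from this set to $v_{i+1}$, and the path
  $v_{i+1}\cdots v_m$. The last step produces $T_m$.
\end{proof}
Explicitly, $T_m$ has vertices $v_1,\ldots,v_m$, and for $i<j$ the
vertices $v_i$ and $v_j$ are adjacent exactly when $m-j$ is even.

\subsection{Cut-rank function}
Let $M_G$ be the adjacency matrix of $G$ over $\mathrm{GF}(2)$. The
\emph{cut-rank} of $X\subseteq V(G)$ is
$\rho_G(X)=\rank M_G[X,V(G)\setminus X]$. So a partition $(X,Y)$ with
$\abs X,\abs Y\ge 2$ is a split exactly when $\rho_G(X)\le1$.
It follows that prime graphs with at least four vertices are connected.

If $v\in X$, then local complementation at $v$ changes
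$M_G[X,V(G)\setminus X]$ by adding row $v$ to some other rows, and the
case $v\notin X$ is symmetric. Hence locally equivalent graphs have
the same cut-rank function and the same splits, as observed by
Bouchet~\cite{Bouchet}. We need one inequality.

\begin{LEM}[{Oum~\cite[Lemma 4.4]{Oum}}]\label{lem:ineq}
  If $v\in V(G)$ and $(X_1,X_2)$, $(Y_1,Y_2)$ are partitions of
  $V(G)\setminus\{v\}$, then
  \[
  \rho_G(X_1\cap Y_1)+\rho_G(X_2\cap Y_2)
  \le \rho_{G\setminus v}(X_1)+\rho_{G*v\setminus v}(Y_1)+1 .
  \]
\end{LEM}
\begin{proof}
  Let $M$ be $M_G$ with its $(v,v)$ entry changed to $1$, and write
  $r(I,J)=\rank M[I,J]$. Matrix rank is submodular:
  \[ r(I\cap I',J\cup J')+r(I\cup I',J\cap J')\le r(I,J)+r(I',J'). \]
  Take $(I,J)=(X_1,X_2)$ and $(I',J')=(Y_1\cup\{v\},Y_2\cup\{v\})$.
  The left side is that of the lemma, and
  $r(I,J)=\rho_{G\setminus v}(X_1)$. Using row $v$ to clear column $v$
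  of $M[I',J']$ leaves $M_{G*v}[Y_1,Y_2]$ in the other rows and
  columns, so $r(I',J')=\rho_{G*v\setminus v}(Y_1)+1$.
\end{proof}

\subsection{Chains}
A \emph{chain} of \emph{length} $k$ is a sequence $v_0,v_1,\ldots,v_k$
of distinct vertices such that for $1\le j\le k$, the set of neighbors
of $v_j$ in $\{v_0,\ldots,v_{j-1}\}$ is either $\{v_{j-1}\}$ or
$\{v_0,\ldots,v_{j-2}\}$. We call $v_j$ \emph{sparse} in the first case
and \emph{dense} in the second. For $j\ge2$, the vertex $v_j$
distinguishes $v_0$ and $v_{j-1}$. A chain remains a chain when the
subgraph induced on an initial segment is complemented.

\begin{LEM}[{see \cite[Proposition 2.1]{CKOS}}]\label{lem:chain}
  Let $c$ be a dominating vertex of a graph $G$, and let $u,v,w$ be
  distinct vertices of $G\setminus c$.
  \begin{enumerate}
  \item If $G$ is prime, then $G\setminus c$ has a chain $u,v,\ldots,w$.
  \item If $G\setminus c$ has a chain $u,v,\ldots,w$, then every set
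    $X\subseteq V(G)\setminus\{c\}$ with $u,v\in X$ and
    $\rho_G(X)\le1$ contains $w$.
  \end{enumerate}
\end{LEM}
\begin{proof}
  Suppose that $c\notin X$. Column $c$ of $M_G[X,V(G)\setminus X]$ has
  all entries $1$, so $\rho_G(X)\le1$ if and only if no vertex outside
  $X$ distinguishes two vertices of $X$. This gives (2), by induction
  along the chain.

  For (1), form a digraph on $V(G)\setminus\{c,u\}$ with an arc from
  $x$ to $y$ whenever $y$ distinguishes $u$ and $x$. Let $X$ consist of
  $u$ and all vertices reachable from $v$, including $v$. Then
  $\rho_G(X)\le 1$, so $X=V(G)\setminus\{c\}$ by primeness. Take a
  shortest directed path $v=v_1,v_2,\ldots,v_k=w$. For $j\ge2$, the
  vertex $v_j$ distinguishes $u$ from $v_{j-1}$ and from none of
  $v_1,\ldots,v_{j-2}$. Hence $u,v_1,\ldots,v_k$ is a chain.
\end{proof}

\section{Obtaining a dominating vertex}\label{sec:dom}

\begin{PROP}\label{prop:dom}
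  Let $d\ge3$. Every prime graph with at least $d^d$ vertices has a
  prime vertex-minor with a dominating vertex of degree at least $d$.
\end{PROP}
\begin{proof}
  The given graph is connected, so it has a vertex of degree at least
  $d$ or an induced path on $d+1$ vertices. In the second case,
  Lemma~\ref{lem:threshold} gives a locally equivalent graph with a
  vertex of degree at least $d$.

  Choose a prime vertex-minor $G$ and a vertex $c$ of $G$ so that the
  degree of $c$ is maximum and, subject to this, $\abs{V(G)}$ is
  minimum. Then $c$ has degree at least $d$. Let $W=N_G(c)\cup\{c\}$,
  and suppose for a contradiction that $G$ has a vertex $v\notin W$.
  The vertex $c$ has the same neighbors in $G$, $G\setminus v$, and
  $G*v\setminus v$. Say that a split \emph{divides} $W$ if each side
  has at least two vertices of $W$.

  \smallskip
  \emph{Step 1: each of $G\setminus v$ and $G*v\setminus v$ has a split
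  dividing $W$.}
  Otherwise, let $F$ be a minimal induced subgraph of one of them such
  that $W\subseteq V(F)$ and no split of $F$ divides $W$. By the choice
  of $G$, the graph $F$ is not prime, so it has a split $(X,Y)$ with
  $\abs{Y\cap W}\le1$. Choose $y\in Y$, with a neighbor in $X$ if
  possible. As $F[W]$ is connected, we can take $y\in W$ if $Y$
  meets $W$. Let $F'=F[X\cup\{y\}]$. Each column of $M_F[X,Y]$ is zero
  or equal to column $y$, so $\rho_{F'}(Z)=\rho_F(Z)$ for all
  $Z\subseteq X$. Every split of $F'$ has a side inside $X$, and so a
  split of $F'$ dividing $W$ would give a split of $F$ dividing $W$.
  Thus $F'$ contradicts the minimality of $F$.

  \smallskip
  \emph{Step 2: we may assume that $\rho_{G\setminus v}(\{a,b\})\le1$
  for some distinct $a,b\in W$.}
  Let $(X_1,X_2)$ and $(Y_1,Y_2)$ be splits of $G\setminus v$ and
  $G*v\setminus v$, respectively, that divide $W$. By
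  Lemma~\ref{lem:ineq}, one of $X_1\cap Y_1$ and $X_2\cap Y_2$ has
  cut-rank at most $1$ in $G$, and hence has at most one vertex, since
  $G$ is prime. Likewise, one of $X_1\cap Y_2$ and $X_2\cap Y_1$ has at
  most one vertex. The union of these two small sets is one of
  $X_1,X_2,Y_1,Y_2$, and so it is a pair $\{a,b\}\subseteq W$. If it is
  $Y_1$ or $Y_2$, replace $G$ by $G*v$.

  \smallskip
  \emph{Step 3: some graph locally equivalent to $G$ has a vertex of
  degree greater than $\abs{N_G(c)}$.}
  Note that $\rho_G(\{a,b\})=2$, because $G$ is prime.

  Suppose that $c\in\{a,b\}$, say $b=c$. Outside $\{a,c,v\}$, the
  vertex $a$ has either no neighbors or the same neighbors as $c$.
  Since $\rho_G(\{a,c\})=2$, it is adjacent to $v$. In the first case,
  $c$ gains the neighbor $v$ in $G*a$ and loses none. In the second,
  $a$ already has larger degree than $c$.

  Now suppose that $a,b\in N_G(c)$. Then $v$ is the only vertex that
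  distinguishes $a$ and $b$. This remains true in $G*c$, so we may
  assume that $a$ and $b$ are non-adjacent. The neighborhood of $c$ in
  $G*a*b$ is the symmetric difference of $N_G(c)$,
  $N_G(a)\setminus\{c\}$, and $N_G(b)\setminus\{c\}$, which is
  $N_G(c)\cup\{v\}$.

  \smallskip
  Step 3 contradicts the choice of $G$ and $c$. Hence $V(G)=W$.
\end{proof}

\section{Obtaining a long cycle}\label{sec:cycle}
Throughout this section, $n\ge4$.

\subsection{From a path with few vertices outside it}

\begin{LEM}[{compare \cite[Section 4.1]{KO}}]\label{lem:fan}
  If $P$ is an induced path of $G$ and a vertex $x\notin V(P)$ has at
  least $3n$ neighbors on $P$, then $G$ contains $C_n$.
\end{LEM}
\begin{proof}
  Keep only $x$ and a minimal subpath of $P$ with $3n-1$ neighbors
  of $x$, and suppress the non-neighbors of $x$ on it. This leaves $x$
  complete to an induced path $v_1v_2\cdots v_{3n-1}$. Locally
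  complement at $v_3,v_6,\ldots,v_{3n-3}$ and delete these vertices.
  The remaining $v_i$ form an induced path on which only the ends are
  adjacent to $x$, and so we obtain $C_{2n+1}$.
\end{proof}

\begin{LEM}\label{lem:path}
  Let $s\ge1$. Suppose that $G$ has an induced path $P$ with at least
  $3n^2s$ vertices, and at most $s$ vertices outside $P$. If no split
  of $G$ has the first two vertices of $P$ on one side and the last two
  on the other, then $G$ contains $C_n$.
\end{LEM}
\begin{proof}
  By Lemma~\ref{lem:fan}, we may assume that fewer than $3ns$ vertices
  of $P$ have a neighbor outside $P$. So $P$ has an $n$-vertex subpath
  $P'$ with no such vertex. The second edge of $P'$ is not a bridge of
  $G$, since it would give a split of the excluded kind. A shortest
  cycle through this edge is induced and includes all of $P'$.
\end{proof}

\subsection{From a chain}

\begin{PROP}\label{prop:longchain}
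  If $c$ is a dominating vertex of $G$ and $G\setminus c$ has a chain
  of length $3n^2$, then $G$ contains $C_n$.
\end{PROP}

We will use up the chain from its far end, turning it into a path of
vertices of degree $2$. For $k,\ell\ge2$, a \emph{$(k,\ell)$-lasso} is
a graph consisting of
\begin{enumerate}[(i)]
\item a chain $v_0,\ldots,v_k$,
\item a further vertex $x$, complete to $\{v_0,\ldots,v_{k-1}\}$ and
  possibly adjacent to $v_k$, and
\item a path $Q$ of length $\ell$ between $x$ and $v_k$, whose internal
  vertices are not in the chain and have degree $2$ in the whole graph.
\end{enumerate}
See Figure~\ref{fig:lasso}. A $(k,\ell)$-lasso has an induced cycle of
length greater than $\ell$: close $Q$ with the edge $xv_k$ if it is
present, and otherwise with a neighbor of $v_k$ in the chain.

\begin{figure}
  \centering
  \begin{tikzpicture}[v/.style={circle,draw,fill=black,inner sep=0pt,minimum width=3pt}]
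    \foreach \i in {0,...,4} {\node[v,label=below:$v_\i$] (v\i) at (1.3*\i,0) {};}
    \node[v,label=above:$x$] (x) at (2,1.5) {};
    \node[v] (q1) at (3.8,1.8) {};
    \node[v,label=right:$Q$] (q2) at (5.2,1.3) {};
    \draw (v0)--(v1)--(v2);
    \draw (v3)--(v4);
    \draw (v0) to[bend left=25] (v3);
    \draw (v1) to[bend left=18] (v3);
    \foreach \i in {0,...,3} {\draw (x)--(v\i);}
    \draw[dashed] (x)--(v4);
    \draw[very thick] (x)--(q1)--(q2)--(v4);
  \end{tikzpicture}
  \caption{A $(4,3)$-lasso in which only $v_3$ is dense. The dashed
    edge is optional.}
  \label{fig:lasso}
\end{figure}

\begin{LEM}\label{lem:lasso}
  A $(k,\ell)$-lasso with $k\ge3n+4$ contains $C_n$ or a
  $(k',\ell+1)$-lasso with $k'\ge k-3n-2$.
\end{LEM}
\begin{proof}
  Let $L$ be a $(k,\ell)$-lasso, for the moment with any $k\ge4$. Put
  $y=v_k$, $w=v_{k-1}$, $U=\{v_0,\ldots,v_{k-2}\}$, and
  $D=N_L(w)\cap U$. The sets $D$ and $U\setminus D$ are $\{v_{k-2}\}$
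  and $\{v_0,\ldots,v_{k-3}\}$ in some order. In $L'=L*w\setminus w$,
  the sequence $v_0,\ldots,v_{k-2}$ is still a chain, the path $Q$ is
  intact, and the neighborhood of $x$ in $U$ is $U\setminus D$. There
  are three cases.
  \begin{enumerate}[(a)]
  \item \emph{$y$ is sparse and non-adjacent to $x$.} Then $y$ has
    degree $2$. Extending $Q$ to $w$ shows that $L$ is a
    $(k-1,\ell+1)$-lasso.
  \item \emph{$y$ is sparse and adjacent to $x$.} In $L'$, the vertices
    $x$ and $y$ are non-adjacent, and their neighborhoods in $U$ are
    $U\setminus D$ and $D$. So one end of $Q$ has degree $2$ and is
    adjacent to $v_{k-2}$, while the other is complete to
    $\{v_0,\ldots,v_{k-3}\}$. Extending $Q$ to $v_{k-2}$ shows that
    $L'$ is a $(k-2,\ell+1)$-lasso.
  \item \emph{$y$ is dense.} Then $y$ is not adjacent to $w$, so it is
    still complete to $U$ in $L'$. Hence $L'$ is a $(k-1,\ell)$-lasso
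    with chain $v_0,\ldots,v_{k-2},x$ and with $y$ in the role of $x$.
    If $w$ was dense, then the new last vertex is sparse. If $w$ was
    sparse, then the new last vertex is dense and $L'[U]=L[U]$.
  \end{enumerate}

  Now let $k\ge3n+4$. If $v_k$ is sparse, apply (a) or (b). Suppose
  that $v_k$ is dense. If $v_{k-1},\ldots,v_{k-3n}$ are all sparse,
  then they induce a path to which $x$ is complete, and
  Lemma~\ref{lem:fan} gives $C_n$. Otherwise let $j$ be least such that
  $1\le j\le 3n$ and $v_{k-j}$ is dense. Applying (c) $j$ times gives a
  $(k-j,\ell)$-lasso whose last vertex is sparse, and we finish with
  (a) or (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:longchain}]
  Let $v_0,\ldots,v_t$ be the chain, where $t=3n^2$. Replacing $G$ by
  $G*c$ if necessary, we may assume that $v_t$ is sparse. The chain and
  $c$ then induce a $(t-1,2)$-lasso with $x=c$ and $Q=cv_tv_{t-1}$.
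  Since $t-1-(n-4)(3n+2)\ge3n+4$, we can apply Lemma~\ref{lem:lasso}
  $n-3$ times. We obtain $C_n$ or a lasso with $\ell=n-1$, which also
  contains $C_n$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{THM}[Kwon and Oum~\cite{KO}]\label{thm:main}
  For each $n\ge3$ there is an integer $N$ such that $C_n$ or
  $K_n\mat K_n$ is isomorphic to a vertex-minor of any given prime
  graph with $N$ or more vertices.
\end{THM}

The case $n=3$ follows from the case $n=4$, so fix $n\ge4$. Let
$t=3n^2$ and $m=t^2$. By Ramsey's theorem, choose $r$ so that every
coloring of the edges of $K_r$ with $16$ colors has a monochromatic
$K_{m+1}$. Let $\kappa=2^{(r+1)t}$. What remains to be shown is the
following.

\begin{PROP}\label{prop:bounded}
  Let $G$ be a prime graph with a dominating vertex $c$, and let
  $H=G\setminus c$. If $G$ contains neither $C_n$ nor $K_n\mat K_n$,
  then $\abs{V(H)}\le\kappa+2^\kappa$.
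\end{PROP}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $d=\kappa+2^\kappa+1$ and $N=d^d$, and combine
  Propositions~\ref{prop:dom} and~\ref{prop:bounded}.
\end{proof}

For the rest of the section, let $G$, $c$, and $H$ satisfy the
hypotheses of Proposition~\ref{prop:bounded}. By
Proposition~\ref{prop:longchain}, every chain in $H$ has length less
than $t$. The two \emph{sides} of a vertex $z$ of $H$ are $N_H(z)$ and
$V(H)\setminus(N_H(z)\cup\{z\})$.

\subsection{Bounding the number of neighborhoods}

\begin{LEM}\label{lem:sides}
  Let $z\in V(H)$, and let $S$ and $S'$ be its sides, in either order.
  Then the vertices of $S$ have fewer than $2^r$ different
  neighborhoods in $S'$.
\end{LEM}
\begin{proof}
  Suppose that $S_0\subseteq S$ consists of $2^r$ vertices with
  different neighborhoods in $S'$. For $i=1,\ldots,r$, choose
  $b_i\in S'$ distinguishing two vertices of $S_{i-1}$. It divides
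  $S_{i-1}$ into its neighbors and its non-neighbors. Let $S_i$ be a
  part of size at least $\abs{S_{i-1}}/2$, and choose $a_i$ in the
  other part. All chosen vertices are distinct, and $b_i$ distinguishes
  $a_i$ and $a_j$ whenever $i<j$.

  Color each pair $i<j$ by recording which of $a_ia_j$, $b_ib_j$,
  $a_ib_j$, and $a_jb_i$ are edges. After renumbering in the same
  order, the indices $1,\ldots,m+1$ are monochromatic. The graph $G*c$
  satisfies the same hypotheses as $G$, so we may assume that $a_j$ is
  non-adjacent to $b_i$ for $i<j\le m+1$. Then $a_i$ is adjacent to
  $b_i$ for $i\le m$. Thus each of $A=\{a_1,\ldots,a_m\}$ and
  $B=\{b_1,\ldots,b_m\}$ is a clique or a stable set, and the edges
  between them form either the \emph{matching} $\{a_ib_j:i=j\}$ or the
  \emph{half graph} $\{a_ib_j:i\le j\}$. Both patterns are preserved by
  exchanging $A$ with $B$ and reversing the indices. So we may assume
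  that $z$ is complete to $A$ and anticomplete to $B$.

  \medskip\noindent
  \emph{Case 1: the matching.}
  Let $A'=A\setminus\{a_1\}$ and $B'=B\setminus\{b_1\}$. In the graph
  given by the following table, $A'\cup B'$ induces
  $K_{m-1}\mat K_{m-1}$, a contradiction.
  \[
  \begin{array}{c|cc}
     & B\text{ a clique} & B\text{ stable}\\ \hline
    A\text{ a clique} & G & G*a_1*b_1*c\\
    A\text{ stable} & G*z & G*z*c
  \end{array}
  \]
  Indeed, local complementation at $z$ complements $A$ and removes the
  edges from $c$ to $A$; a subsequent one at $c$ complements $B$. For
  the upper right entry, in $G*a_1$ the set $A'$ is stable, $b_1$ is
  complete to $A'$ and anticomplete to $B'\cup\{c\}$, and $c$ is
  complete to $B'$ and anticomplete to $A'$. The next two steps turn
  $A'$ and $B'$ into cliques. No step changes the edges between $A'$
  and $B'$.

  \medskip\noindent
  \emph{Case 2: the half graph.}
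  In $G$ or in $G*z$, one of $A$ and $B$ is a clique and the other is
  stable. There $A\cup B$ induces $T_{2m}$: use the order
  $a_1,b_1,\ldots,a_m,b_m$ if $B$ is the clique, and the reverse order
  if $A$ is. By Lemma~\ref{lem:threshold}, some sequence $\sigma$ of
  local complementations at vertices of $A\cup B\cup\{z\}$ turns
  $G[A\cup B]$ into a path $p_1p_2\cdots p_{2m}$.

  By Lemma~\ref{lem:chain}(1), $H$ has a chain that starts with
  $p_1,p_2$ and ends with $p_{2m}$, and a chain that starts with
  $p_{2m},p_{2m-1}$ and ends with $p_1$. Let $F$ be the subgraph of $G$
  induced on $A\cup B\cup\{c,z\}$ and these two chains. It has at most
  $2t$ vertices outside $A\cup B$. No split of $F$ has $p_1,p_2$ on one
  side and $p_{2m-1},p_{2m}$ on the other, by
  Lemma~\ref{lem:chain}(2) applied to the side avoiding $c$. Applying
  $\sigma$ to $F$ preserves its splits and makes $p_1\cdots p_{2m}$ an
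  induced path. Since $2m=3n^2\cdot2t$, Lemma~\ref{lem:path} shows that
  $F$ contains $C_n$, a contradiction.
\end{proof}

\subsection{Bounding the number of vertices}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
  For $z\in V(H)$, classify the vertices on each side of $z$ by their
  neighborhoods in the other side, and let $R(z)$ consist of one vertex
  from each class. Then $\abs{R(z)}<2^{r+1}$ by Lemma~\ref{lem:sides},
  and the following holds.
  \begin{itemize}
  \item[$(*)$] If two vertices on one side of $z$ are distinguished by
    a vertex on the other side, then they are distinguished by a vertex
    of $R(z)$.
  \end{itemize}
  Fix $z_0\in V(H)$, and put $Z_0=\{z_0\}$ and
  $Z_{i+1}=Z_i\cup\bigcup_{z\in Z_i}R(z)$. Then $\abs{Z_t}\le\kappa$.

  Suppose that $\abs{V(H)}>\kappa+2^\kappa$. Then two vertices
  $v_0,v_1\in V(H)\setminus Z_t$ have the same neighbors in $Z_t$. By
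  Lemma~\ref{lem:chain}(1), $H$ has a chain $v_0,v_1,\ldots,v_k=z_0$,
  and we know that $k<t$. We claim that for $1\le i\le k$, the vertex
  $v_i$ lies outside $Z_{t-i}$ and has the same neighbors in $Z_{t-i}$
  as $v_0$.

  This holds for $i=1$. Assume it for some $i<k$. Since $v_{i+1}$
  distinguishes $v_0$ and $v_i$, it lies outside $Z_{t-i}$, and so
  outside $Z_{t-i-1}$. If some $z\in Z_{t-i-1}$ distinguished $v_0$ and
  $v_{i+1}$, then $v_0$ and $v_i$ would be on one side of $z$ and
  $v_{i+1}$ on the other. By $(*)$, a vertex of $R(z)\subseteq Z_{t-i}$
  would distinguish $v_0$ and $v_i$, contrary to the assumption. This
  proves the claim.

  For $i=k$, the claim says that $z_0\notin Z_{t-k}$, which is false.
\end{proof}

\section{Discussions}
\subsection{The bound}
The usual estimate for Ramsey numbers allows
$r\le16^{16(m+1)}=2^{O(n^4)}$, and so our proof gives
\[ N\le 2^{2^{2^{2^{O(n^4)}}}}. \]
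In~\cite{KO}, the number of nested applications of Ramsey's theorem
grows with $n$. We have not tried to optimize the bound.

\subsection{The other results of Kwon and Oum}
Kwon and Oum also prove that neither outcome of
Theorem~\ref{thm:main} can be omitted, and that in a prime graph an
induced path of length $\lceil6.75n^7\rceil$ already forces $C_n$ as a
vertex-minor. We do not reprove these statements. Our argument bypasses
the second: it turns a long path into a long cycle only when there are
few other vertices, where Lemma~\ref{lem:path} suffices.

\end{document}
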